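\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Neutron lifetime puzzle and thermal lag of excited neutrons\\ in the early universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koch and Hummel have attributed the conflict between beam and bottle measurements of the neutron lifetime to a metastable excited neutron. It was recently argued that such a state overproduces primordial $^4$He if it is $\beta$-stable, lies within $30$~keV of the ground state, and thermalizes before weak freeze-out. Here we relax all three conditions. In a cooling plasma the excited population lags behind its equilibrium value. This yields an exact lower bound on the neutron abundance, valid for any de-excitation rate. The bound requires that the excited state convert into a proton no faster than the ground state, which for allowed transitions we derive from its longer $\beta$ lifetime. A semi-analytic evaluation excludes a thermally produced level of spin up to $9/2$ at $6\sigma$ for gaps up to $3$~MeV, and at $2\sigma$ up to $4.5$~MeV. A weaker bound holds for any number of levels. Still heavier states are rarely emitted in fission. Within the evaporation model with neutron-like cross sections, a level that passes the helium test can explain at most $2.8$~s of the observed $9.6$~s discrepancy, whatever its gap.
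\end{abstract}

\section{Introduction}
About a quarter of the baryonic mass of the universe is helium, and nearly all of it was assembled from neutrons that survived the first few minutes. The properties of the free neutron are therefore recorded in the sky as well as in the laboratory~\cite{Dubbers}.

The laboratory record is inconsistent. Counting the neutrons left in a trap gives $\tau_n=878.4\pm0.5$~s, while counting the decay protons in a cold beam gives $\tau_{\rm beam}=888.0\pm2.0$~s. A recent electron-counting beam experiment favors the shorter value, but is not yet precise enough to settle the matter~\cite{Fuwa}.

The cosmological record has recently become much sharper. The observed helium mass fraction and the prediction of standard Big Bang nucleosynthesis (BBN) are~\cite{Aver}
\begin{equation}
Y_p^{\rm obs}=0.2458\pm0.0013,\qquad Y_p^{\rm std}=0.2467\pm0.0002 .
\label{data}
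\end{equation}
At $2\sigma$, these values leave room for only a $0.7\%$ excess of neutrons.

In this paper we confront the excited-neutron explanation of the lifetime puzzle with Eq.~\eqref{data}. The next section reviews the hypothesis and its existing tests. We then derive lower bounds on the primordial neutron abundance, first for one excited level and then for an arbitrary spectrum, and convert them into bounds on helium. Finally, we ask whether a reactor can produce the heavy states that escape the cosmological test. A needed property of the weak rates is proved in the Appendix.

\section{Excited Neutrons and the Lifetime Puzzle}
Several proposed solutions remove neutrons from view, through dark decays~\cite{Fornal} or mirror oscillations~\cite{Berezhiani}. Koch and Hummel~\cite{Koch} observed instead that beam neutrons are milliseconds old, while bottled neutrons are minutes old. They postulated a state $n^*$ with excitation energy $\Delta E$, radiative lifetime $\tau_\gamma$, and $\beta$ lifetime $\tau_\beta^*>\tau_n$. If a fraction $f$ of the beam is excited, then
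\begin{equation}
\frac1{\tau_{\rm beam}}=\frac{1-f}{\tau_n}+\frac f{\tau_\beta^*},
\qquad\text{so that}\qquad
\tau_{\rm beam}-\tau_n\le f\,\tau_{\rm beam}.
\label{beam}
\end{equation}
The central values require $f\ge1.08\%$.

A reanalysis of UCN$\tau$ storage data gives $\tau_\gamma<139$~s~\cite{Blatnik}, a limit we adopt throughout. The Nab collaboration has constrained $n^*$ through decay kinematics~\cite{Nab}, a method that needs the excited state to $\beta$-decay in the apparatus. Related BBN limits exist for a dark baryon that mixes weakly with the neutron~\cite{McKeen}.

The closest earlier work is that of Silagadze~\cite{Silagadze}, to whom the central physical idea of our test is due: $n^*$ raises the statistical weight of the neutron, and hence the helium yield. He found $Y_p\gtrsim0.46$ for $\Delta E\le30$~keV, using instantaneous freeze-out. This argument leaves three openings.

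First, it treats $n^*$ as $\beta$-stable. Equation~\eqref{beam} allows $\tau_\beta^*$ to be as short as $888$~s, and the same weak coupling then takes part in freeze-out.

Second, it assumes that photons keep $n$ and $n^*$ in equilibrium. For spin $1/2$, $\Delta E=30$~keV and $\tau_\gamma=139$~s, the radiative relaxation rate at $T=0.8$~MeV is $\tau_\gamma^{-1}\coth(\Delta E/2T)=0.38~{\rm s}^{-1}$. This is below the Hubble rate of $0.43~{\rm s}^{-1}$, and for larger gaps the shortfall grows.

Third, it takes the ceiling of $30$~keV from measurements of gravitational quantum states. A limit of this kind depends on how many neutrons in the sample are excited. For $f\approx1\%$, even a gap of $3$~MeV shifts the mean mass by only $30$~keV.

\section{What Can a Cup of Tea Teach Us?}
Leave a cup of tea outdoors, at air temperature, on an evening when the air cools steadily. We cannot predict its temperature without knowing how well the cup is insulated. We can nevertheless be sure that the tea will never be colder than the air.

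The excited neutrons of the early universe should behave in the same way: slow de-excitation leaves more of them than equilibrium predicts. Equilibrium would then give a bound, whether or not it is maintained. The analogy is not a proof, because both neutron levels also exchange particles with the protons, at different rates. We now show that the conclusion survives this complication.

\section{Thermal Lag}
Let $x_p$, $x_0$ and $x_1$ be the fractions of baryons in $p$, $n$ and $n^*$, and let $X=x_0+x_1=1-x_p$. For an excited state of spin $J$, define
\begin{equation}
r=e^{-Q/T},\qquad w=g\,e^{-\Delta E/T},\qquad g=J+\tfrac12\ge1,
\end{equation}
where $Q=m_n-m_p=1.293$~MeV. As is usual in analytic treatments of freeze-out~\cite{BBF,Mukhanov}, we neglect nucleon recoil and give photons and leptons a common, decreasing temperature $T$. Detailed balance then fixes the kinetic equations before nuclei form:
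\begin{align}
\dot x_0&=b_0\,(r x_p-x_0)+k\,(x_1-wx_0),\nonumber\\
\dot x_1&=b_1\,(wr x_p-x_1)-k\,(x_1-wx_0).
\label{kin}
\end{align}
Here $b_0$ and $b_1$ are the total weak rates of $n\to p$ and $n^*\to p$, and $k\ge0$ is the total de-excitation rate. We leave $k(t)$ arbitrary. It may include stimulated emission, collisions, or any collective enhancement that drives the populations toward their thermal ratio.

The Appendix shows that, for an allowed $\beta$ transition, $\tau_\beta^*\ge\tau_n$ implies at every temperature
\begin{equation}
b_0-b_1\ge b_0\,r\,\frac{\Delta E}{Q+\Delta E}\ge0 .
\label{slow}
\end{equation}
This inequality also holds for a $\beta$-stable state. For forbidden transitions, which are suppressed by powers of the lepton momentum times the nucleon size, we take it as part of the hypothesis.

We start the evolution at $T_0=30$~MeV, and speak of a \emph{thermal start} if all levels have their Boltzmann populations at that time. This is a mild assumption for a particle emitted by nuclei. The pion density is then about $10^{35}~{\rm cm}^{-3}$ and the Hubble rate about $600~{\rm s}^{-1}$, so an excitation cross section of $10^{-40}~{\rm cm}^2$ would suffice. For the gaps considered in Ref.~\cite{Silagadze}, we shall dispense with this assumption as well.

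Choose a trial weight $v(t)$, put $R=r(1+v)$, and require
\begin{equation}
0\le v\le w,\qquad \dot v\le k(1+v)(w-v),\qquad \dot R\le0 .
\label{adm}
\end{equation}
Since the universe cools, $v=w$ satisfies these conditions for every $k$. We measure the lag by
\begin{equation}
U=x_1-vx_0,\qquad V=X-Rx_p .
\end{equation}
In these variables,
\begin{equation}
x_0-rx_p=\frac{V-U}{1+v},\qquad x_1-vrx_p=\frac{U+vV}{1+v}.
\label{change}
\end{equation}
Writing $s=b_1r(w-v)x_p\ge0$ and adding the two equations \eqref{kin}, we obtain
\begin{equation}
\dot X=-b_0V+(b_0-b_1)\frac{U+vV}{1+v}+s .
\label{Xdot}
\end{equation}
Now use $\dot U=\dot x_1-v\dot x_0-\dot vx_0$ and $\dot V=(1+R)\dot X-\dot Rx_p$. The result is
\begin{align}
\dot U={}&-\left[\frac{b_1+vb_0}{1+v}+k(1+v)\right]U+\frac{v(b_0-b_1)}{1+v}\,V\nonumber\\
&+s+\big[k(1+v)(w-v)-\dot v\big]x_0,\nonumber\\
\dot V={}&(1+R)\left[-\frac{b_0+vb_1}{1+v}\,V+\frac{b_0-b_1}{1+v}\,U+s\right]-\dot R\,x_p .
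\label{coop}
\end{align}

By Eqs.~\eqref{slow} and \eqref{adm}, both off-diagonal coefficients and all source terms are non-negative. We can therefore apply the standard positivity argument for cooperative systems~\cite{Smith}. Remove the diagonal terms with integrating factors and iterate the resulting integral equations. If $U,V\ge0$ initially, every term of the convergent series is non-negative, and so $U,V\ge0$ at all later times. Equation~\eqref{Xdot} then gives $\dot X\ge-b_0V$, that is,
\begin{equation}
\dot X\ge b_0\big[r(1+v)(1-X)-X\big].
\label{main}
\end{equation}

This is our basic result. For a thermal start we may take $v=w$, with $U=V=0$ initially. The neutron abundance is then at least what it would be in the standard theory with the $p\to n$ rate multiplied by $1+w$. Both unknown rates, $b_1$ and $k$, have dropped out. Equality holds when $b_1=b_0$, so no better bound follows from $b_1\le b_0$ alone. Note also that Eq.~\eqref{main} remains true if $v$ is replaced in it by any smaller function.

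Next, drop the thermal start and let $\Delta E\le30$~keV. We allow any initial $x_1\ge0$, and assume only weak equilibrium of the ground state, $x_0=rx_p$. Put $z=Q/T$, so that $\dot z=H_Q/z$, where $H_Q=1.133~{\rm s}^{-1}$ is the Hubble rate at $T=Q$. Radiative decay alone gives
\begin{equation}
k\ge\frac{1}{\tau_\gamma(1-e^{-\Delta E/T})}\ge\frac{T}{\tau_\gamma\,\Delta E},
\qquad\text{hence}\qquad \frac{k}{\dot z}\ge0.27 .
\label{krad}
\end{equation}
For $z\le2.5$ we have $w\ge0.94$, and we choose
\begin{equation}
v=0.94\,\tanh\frac{z-z_0}{4},\qquad z_0=\frac{Q}{T_0}=0.043 .
\label{empty}
\end{equation}
Then $dv/dz=0.266\,(0.94+v)(0.94-v)\le0.27(1+v)(w-v)$. Also $dv/dz<1$, so $R$ decreases. Initially $U=V=x_1\ge0$. At $z=2.5$ we reset $v$ to zero, which only increases $U$ and $V$. Hence Eq.~\eqref{main} holds with this weight, even if no excited neutrons were present at the start.

Finally, we must allow for the possibility that $n^*$ cannot be captured by nuclei. An excited neutron present at the onset of nucleosynthesis must then wait to de-excite. It $\beta$-decays first with probability at most $\tau_\gamma/(\tau_\gamma+\tau_\beta^*)<\ell$, where $\ell=0.137$. The usable neutron fraction is thus at least
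\begin{equation}
W=X-\ell x_1 .
\end{equation}
For small gaps, $W\ge(1-\ell)X$ will be enough. For $\Delta E\ge Q/2$ and a thermal start, we can do better.

Take any $v$ with $0\le v\le\min(w,1)$, and put $y_0=x_0-rx_p$ and $y_1=x_1-vrx_p$. We have shown that $x_1\ge wx_0$ and, by Eq.~\eqref{change}, that $x_1\ge wrx_p$. Therefore $y_1\ge0$, and Eq.~\eqref{kin} gives
\begin{equation}
\dot W\ge-b_0y_0-(1-\ell)b_1y_1 .
\end{equation}
Define
\begin{equation}
\hat v=v\,\frac{1-\ell-\ell r}{1+\ell rv},\qquad \hat R=r(1+\hat v)\le2r .
\label{vhat}
\end{equation}
Direct substitution shows that $W-\hat R(1-W)=y_0+(1-\ell-\ell\hat R)y_1$. Consequently,
\begin{equation}
\dot W-b_0\big[\hat R(1-W)-W\big]\ge\big[(1-\ell)(b_0-b_1)-\ell\hat Rb_0\big]y_1\ge0 .
\label{Wmain}
\end{equation}
The last step uses $b_0-b_1\ge b_0r/3$, from Eq.~\eqref{slow}, and $(1-\ell)/3>2\ell$. Thus $W$ itself obeys Eq.~\eqref{main}, with $\hat v$ in place of $v$.

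\section{Thermal Lag in Extended Spectra}
Koch and Hummel also consider cascades through several levels. Let there be any finite number of excited levels, with gaps $\Delta E_i\le\Delta E_{\max}$, weights $w_i=g_ie^{-\Delta E_i/T}$, and weak rates $b_i\le b_0$. We now write $w=\sum_{i\ge1}w_i$ and $g=\sum_{i\ge1}g_i$. The transition rates $\Gamma_{ij}$ from level $i$ to level $j$ are restricted only by detailed balance.

Put $h_p=x_p$ and $h_i=x_i/(rw_i)$, with $w_0=1$. The kinetic equations become
\begin{equation}
\dot h_i=\sum_j\Gamma_{ij}(h_j-h_i)-h_i\,\frac{d}{dt}\ln(rw_i),
\end{equation}
where the sum includes the proton. The proton obeys the same equation without the last term. That term is non-negative in a cooling universe, so the smallest of the $h$'s never decreases. For a thermal start they all begin at $1/[1+r(1+w)]$. Hence, at all times,
\begin{equation}
h_i\ge\frac1{2+g},\qquad x_p\ge\frac1{2+g}.
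\label{minp}
\end{equation}
Internal transitions cancel in the equation for the total neutron fraction, which gives
\begin{align}
\dot X-b_0\big[r(1-X)-X\big]&=\sum_{i\ge1}rw_i\big[b_ih_p+(b_0-b_i)h_i\big]\nonumber\\
&\ge\frac{b_0rw}{2+g}\ge\frac13\,b_0\,r\,e^{-\Delta E_{\max}/T}.
\label{tower}
\end{align}
This is weaker than Eq.~\eqref{main}, but it is independent of the number of levels and of how they are connected.

\section{Excited neutrons in primordial nucleosynthesis?}
Let $X_s$ be the standard neutron fraction, which satisfies Eq.~\eqref{main} as an equality with $v=0$. Subtracting the two relations, we find for $D=X-X_s$
\begin{equation}
\frac{dD}{dz}\ge\alpha v(1-X_s)-\big[\alpha(1+e^z)+\alpha v\big]D,\qquad \alpha=\frac{b_0r}{\dot z}.
\label{Deq}
\end{equation}
Near freeze-out we use the rate for massless electrons, Eq.~\eqref{massless}. We omit its vacuum-decay term, since later decay multiplies $D$ and $X_s$ by the same factor in the bound. With $F_0(Q)=1.636\,m_e^5$, this gives
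\begin{equation}
\alpha=\frac{c}{z^3(e^z-1)},\qquad c=\frac{7\pi^4Q^5}{15F_0(Q)\,\tau_nH_Q}=2.90 .
\end{equation}
The integrating factor of the standard equation is
\begin{equation}
G(z)=\exp\left[-\int_z^\infty\!\alpha\,(1+e^{z'})\,dz'\right]
=\exp\left\{-\frac{c}{2z^2}\Big[1+4\sum_{j\ge1}E_3(jz)\Big]\right\},
\end{equation}
where $E_n$ denotes the exponential integral. Since $G(z_0)$ is negligible, $X_s(z)=G(z)^{-1}\int_0^zG\alpha\,dz'$. The frozen value is $X_\infty=0.157$, in agreement with the value $0.158$ of Ref.~\cite{Mukhanov}. Integrating Eq.~\eqref{Deq}, we obtain
\begin{gather}
\frac{X}{X_s}-1\ge\delta[v]\equiv\int K(z)\,v(z)\,e^{-L(z)}\,dz,\nonumber\\
K=\frac{G\alpha(1-X_s)}{X_\infty},\qquad L(z)=\int_z^\infty\alpha v\,dz' .
\label{delta}
\end{gather}
The same formula bounds $W/X_s-1$ by $\delta[\hat v]$.

\begin{table}[ht]
\centering
\caption{Standard freeze-out functions.}
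\label{t1}
\smallskip
\small
\begin{tabular}{c|ccccccccc}
\hline
$z$&0.8&1.0&1.2&1.4&1.6&1.8&2.0&2.2&2.4\\
\hline
$\alpha$&4.62&1.688&0.723&0.346&0.179&0.0985&0.0567&0.0339&0.0209\\
$G$&0.0136&0.0967&0.236&0.378&0.497&0.591&0.663&0.719&0.762\\
$X_s$&0.32&0.29&0.266&0.247&0.232&0.220&0.210&0.202&0.196\\
$K$&0.271&0.735&0.797&0.626&0.435&0.289&0.189&0.124&0.082\\
\hline
\end{tabular}
\end{table}

Table~\ref{t1} shows that $K$ peaks near $z=1.1$, or $T\approx1.2$~MeV. This is well above the nominal freeze-out temperature, and explains why helium is sensitive to gaps of several MeV. We set $v=0$ outside $0.7<z<2.5$, which only weakens the bound, and use the nine-point sums
\begin{equation}
\delta\simeq0.2\sum_jK_jv_je^{-L_j},\qquad
L_j\simeq0.2\Big(\tfrac12\alpha_jv_j+\sum_{i>j}\alpha_iv_i\Big).
\end{equation}
For example, $v=e^{-3\,{\rm MeV}/T}$ gives $\hat v_j=0.124$, $0.0795$, $0.0507$, $0.0322,\ldots$, and
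\[
\delta[\hat v]\simeq0.2\,(0.0306+0.0570+0.0401+0.0201+0.0089+0.0037+0.0024)=0.0326,
\]
where the last entry combines three columns.

Essentially all usable neutrons end up in $^4$He~\cite{Mukhanov}. This includes those released late, since capture on protons stays more than twenty times faster than $\beta$ decay until $t\sim10^3$~s. We therefore write
\begin{equation}
Y_p\ge Y_p^{\rm std}\,\xi\,(1+0.9\,\delta).
\label{Y}
\end{equation}
Unlike the kinetic inequalities, this step is semi-analytic, and three points need comment.

\emph{Accuracy of the rates.} The electron mass, radiative corrections, and the difference between neutrino and photon temperatures affect the rates near the peak of $K$ by a few percent. A $3\%$ change in $c$ alters $\delta$ by about $4\%$ at most. The factor $0.9$ is an allowance for these effects. It is an estimate, not a proved error bound.

\emph{Losses after freeze-out.} For $\Delta E\ge Q/2$, the waiting loss is already contained in $\hat v$, and $w$ is negligible at the onset of nucleosynthesis. Any shift of the onset then changes only a few percent of the excess, and we set $\xi=1$.

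For smaller gaps, $\xi$ contains the factor $1-\ell$. If $\Delta E\le30$~keV, Eq.~\eqref{krad} gives $k^{-1}\le63$~s down to $T=50$~keV, about five such lifetimes after the onset, so we may use $\ell=0.07$. Thermal excitation also delays the onset. The deuterium burning rate per neutron scales as $\eta^3x_0^2x_p^2/X$, where $\eta$ is the baryon-to-photon ratio. For $J\le9/2$, excitation lowers it by at most $(1+w)^2\le36$, which is equivalent to lowering $\eta$ by a factor of $3.3$. Since $d\ln Y_p/d\ln\eta\approx0.04$~\cite{Mukhanov}, this costs $5\%$, and we take $\xi=0.95(1-\ell)$.

\emph{Supply of protons.} If protons rather than neutrons run out, then $Y_p\ge2x_p$ replaces Eq.~\eqref{Y}. For a thermal start and $J\le9/2$, Eq.~\eqref{minp} gives $2x_p\ge2/7=0.286$, which is also excluded. For higher spins, or without a thermal start, we assume $x_p\ge1/7$ at the onset. We do not analyze universes that are more neutron-rich than this.

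\begin{table}[ht]
\centering
\caption{Lower bounds on helium for one excited level, and their deviation from Eq.~\eqref{data}. The first row uses the weight \eqref{empty}. The others use $v=e^{-\Delta E_0/T}$, where $\Delta E_0$ is the upper end of the range; in the last four rows $\delta$ means $\delta[\hat v]$.}
\label{t2}
\smallskip
\begin{tabular}{llcccc}
\hline
Range of $\Delta E$&Start&$\delta$&$\xi$&$Y_p\ge$&Deviation\\
\hline
up to 30 keV&arbitrary&0.20&0.88&0.256&$7.7\sigma$\\
up to 30 keV&thermal&0.55&0.88&0.324&$>10\sigma$\\
up to $Q/2$&thermal&0.314&0.82&0.259&$10\sigma$\\
$Q/2$ to 2 MeV&thermal&0.077&1&0.2638&$>10\sigma$\\
$Q/2$ to 3 MeV&thermal&0.0326&1&0.2539&$6.1\sigma$\\
$Q/2$ to 4 MeV&thermal&0.0142&1&0.2498&$3.0\sigma$\\
$Q/2$ to 4.5 MeV&thermal&0.0094&1&0.2488&$2.2\sigma$\\
\hline
\end{tabular}
\end{table}

The results are collected in Table~\ref{t2}. Each row holds for all $\tau_\gamma<139$~s, all weak rates obeying Eq.~\eqref{slow}, and any additional de-excitation mechanism. The small-gap bounds lie below the estimate of Ref.~\cite{Silagadze} because they cover the least favorable choice of these parameters.

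We conclude that \emph{a thermally produced excited neutron is excluded at $6\sigma$ for every gap up to $3$~MeV}. This range is a hundred times wider than the previous one. The gain does not rest on the new helium data alone: with the value $0.245\pm0.003$ used in Ref.~\cite{Silagadze}, the same range is still excluded at about $3\sigma$.

For an arbitrary spectrum, integrating Eq.~\eqref{tower} in the same way gives
\begin{equation}
\frac X{X_s}-1\ge\frac1{3X_\infty}\int G\,\alpha\,e^{-\Delta E_{\max}/T}\,dz .
\end{equation}
The right-hand side is at least $0.30$ for $\Delta E_{\max}=30$~keV, and at least $0.029$ for $\Delta E_{\max}=2.5$~MeV. If these neutrons are bound at the usual time, as assumed in Ref.~\cite{Silagadze}, any such spectrum gives $Y_p\ge0.253$ and is excluded at more than $5\sigma$.

\section{Heavier states in a reactor beam?}
A level far above $4.5$~MeV can be depopulated before freeze-out and leave no trace in helium. To solve the puzzle, however, it must make up a percent of a reactor beam, such as that of Ref.~\cite{Yue}. Fission fragments happen to emit neutrons at temperatures just below the peak of $K$. A state rare enough for BBN is therefore also rare in a reactor. We quantify this for one level within the evaporation model, on which the results of this section depend.

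In Weisskopf's theory~\cite{Weisskopf}, the rate of emitting a particle of spin $J$ and kinetic energy $\varepsilon$ is proportional to $(2J+1)\,\varepsilon\,\sigma(\varepsilon)$ times the level density of the residual nucleus. Here $\sigma$ is the cross section for the inverse capture. An $n^*$ with energy $\varepsilon-\Delta E$ leaves the same residual nucleus as an ordinary neutron with energy $\varepsilon$, so the level density cancels in the ratio of their rates. If $\phi(\varepsilon)$ is the normalized spectrum of ordinary neutrons in the fragment frame, it follows that
\begin{equation}
f\le\chi\,g\int_{\Delta E}^\infty\Big(1-\frac{\Delta E}{\varepsilon}\Big)\phi(\varepsilon)\,d\varepsilon .
\end{equation}
The factor $\chi$ bounds the ratio $\sigma^*(\varepsilon-\Delta E)/\sigma(\varepsilon)$, multiplied by any advantage of $n^*$ in moderation, transport and detection. For a particle that interacts like a neutron, $\chi\approx1$.

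The constant-cross-section spectrum of Madland and Nix~\cite{Madland} is $\phi=2\varepsilon E_1(\varepsilon/T_m)/T_m^2$, with $T_m\approx1.0$~MeV for thermal fission of $^{235}$U. Using $\int_x^\infty(u-x)E_1(u)\,du=E_3(x)$, we find $f\le2\chi gE_3(\Delta E/T_m)$.

To treat all spins together, define $\Delta E_{\rm eff}=\Delta E-T_m\ln g\le\Delta E$. Because $e^xE_3(x)$ is a decreasing function, for $\Delta E_{\rm eff}>0$ we have
\begin{equation}
f\le2\chi\,E_3(\Delta E_{\rm eff}/T_m).
\label{fbound}
\end{equation}
The same combination bounds the cosmological weight from below:
\begin{equation}
w=g^{\,1-T_m/T}\,e^{-\Delta E_{\rm eff}/T}\ge e^{-\Delta E_{\rm eff}/T}\qquad\text{for }T\ge T_m .
\end{equation}
The range $T\ge T_m$ corresponds to the first three columns of Table~\ref{t1}. For $\Delta E_{\rm eff}\le4.5$~MeV, these columns alone give $\delta[\hat v]\ge0.0082$ and $Y_p\ge0.2485$, which is $2\sigma$ above the observed value. Any surviving level therefore has $\Delta E_{\rm eff}>4.5$~MeV. Since $E_3(4.5)=1.55\times10^{-3}$, Eqs.~\eqref{beam} and \eqref{fbound} yield
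\begin{equation}
\tau_{\rm beam}-\tau_n\le2.8\,\chi~{\rm s},
\label{final}
\end{equation}
with no restriction on the gap. The observed difference is $9.6\pm2.1$~s.

Conversely, reproducing the central value with $\chi=1$ requires $\Delta E_{\rm eff}<3.5$~MeV, because $2E_3(3.5)=0.99\%$. The same three columns then give $\delta[\hat v]\ge0.0175$ and $Y_p\ge0.2505$, a deviation of more than $3.5\sigma$.

\section{Concluding remarks}
We have shown that the cosmological case against an excited neutron needs neither $\beta$ stability nor equilibrium at freeze-out. The property that lets $n^*$ explain the beam experiments, its slower conversion into a proton, also ensures that any departure from equilibrium leaves the neutron abundance above the bound \eqref{main}. The excluded range of gaps grows from $30$~keV to $3$~MeV at $6\sigma$, and to $4.5$~MeV at $2\sigma$. Above that range, the evaporation model limits the effect of a single level with neutron-like interactions to less than a third of the discrepancy.

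The inequalities \eqref{main}, \eqref{Wmain} and \eqref{tower} are exact consequences of the kinetic equations and the stated conditions on the rates. Their conversion into helium abundances is semi-analytic, and a full network calculation would sharpen the MeV-scale limits. Equation~\eqref{final} is weaker and model dependent. A state heavier than about $4.5$~MeV could still explain the central value of the anomaly if it reached the beam at least three times more abundantly than evaporation with neutron-like cross sections predicts.

\appendix
\section{Weak rates of an excited neutron}
Consider an allowed transition with mass difference $q$ and vacuum lifetime $\tau$. Let $n_F(E)=(e^{E/T}+1)^{-1}$, and let $\rho(E)=|E|\sqrt{E^2-m_e^2}$ for $|E|>m_e$, with $\rho=0$ otherwise. In the Born approximation, decay, neutrino capture and positron capture add up to~\cite{Weinberg}
\begin{gather}
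b=\frac{1}{\tau F_0(q)}\int_{-\infty}^\infty\rho(E)\,(q-E)^2\,n_F(-E)\,n_F(E-q)\,dE,\nonumber\\
F_0(q)=\int_0^q\rho(E)\,(q-E)^2\,dE .
\end{gather}
We use the identity $(1-e^{-q/T})\,n_F(-E)\,n_F(E-q)=n_F(E-q)-n_F(E)$, together with $n_F(x)=\theta(-x)+{\rm sgn}(x)\,n_F(|x|)$. This gives
\begin{equation}
(1-e^{-q/T})\,\tau b=1+\frac{F_1+F_2}{F_0},
\label{split}
\end{equation}
where
\begin{align}
F_1&=4q\int_0^\infty E\,\rho(E)\,n_F(E)\,dE,\nonumber\\
F_2&=\int_0^\infty\omega^2\,n_F(\omega)\,\big[\rho(q+\omega)-\rho(q-\omega)\big]\,d\omega .
\end{align}
If $m_e$ is neglected in $F_1$ and $F_2$, each equals $7\pi^4qT^4/30$, so that
\begin{equation}
b_0\simeq\frac1{\tau_n(1-e^{-Q/T})}\left[1+\frac{7\pi^4QT^4}{15F_0(Q)}\right].
\label{massless}
\end{equation}

We now keep $m_e$ and show that the right-hand side of Eq.~\eqref{split} does not increase with $q$ at fixed $T$. Put $\mu=m_e/q$, and let $\rho_\mu$ denote $\rho$ with $m_e$ replaced by $\mu$. Then
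\begin{equation}
F_0=q^5\Phi(\mu),\qquad F_2=q^5\int_0^\infty u^2\,n_F(qu)\,\Theta(u,\mu)\,du,
\end{equation}
where
\begin{equation}
\Phi=\int_\mu^1\rho_\mu(u)(1-u)^2\,du,\qquad \Theta=\rho_\mu(1+u)-\rho_\mu(1-u)\ge0 .
\end{equation}
Since $-\partial_\mu\ln\rho_\mu(u)=\mu/(u^2-\mu^2)$, we have $-\partial_\mu\ln\Phi\ge\mu/(1-\mu^2)>0$. Thus $\Phi$ grows with $q$, and $F_1/F_0\propto q^{-4}/\Phi$ decreases.

For $F_2$, note that $\Theta$ is continuous in $\mu$, and distinguish two cases. If $|1-u|<\mu$, then
\begin{equation}
-\partial_\mu\ln\Theta=\frac{\mu}{(1+u)^2-\mu^2}\le\frac{\mu}{1-\mu^2}.
\end{equation}
If $|1-u|>\mu$, then
\begin{equation}
\partial_\mu\Theta=\mu\left[\frac{|1-u|}{\sqrt{(1-u)^2-\mu^2}}-\frac{1+u}{\sqrt{(1+u)^2-\mu^2}}\right]\ge0 .
\end{equation}
In both cases $\Theta/\Phi$ is non-decreasing in $\mu$, and hence non-increasing in $q$. The factor $n_F(qu)$ also decreases with $q$, so $F_2/F_0$ is non-increasing, as claimed.

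Comparing $q=Q+\Delta E$ with $q=Q$, we obtain
\begin{equation}
\frac{b_1}{b_0}\le\frac{\tau_n}{\tau_\beta^*}\,\frac{1-e^{-Q/T}}{1-e^{-(Q+\Delta E)/T}} .
\end{equation}
For $\tau_\beta^*\ge\tau_n$, it follows that
\begin{equation}
1-\frac{b_1}{b_0}\ge r\,\frac{1-e^{-\Delta E/T}}{1-e^{-(Q+\Delta E)/T}}\ge r\,\frac{\Delta E}{Q+\Delta E},
\end{equation}
because $(1-e^{-x})/x$ is decreasing. This is Eq.~\eqref{slow}.

\end{document}
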